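\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Exciton Landau Levels in Ordinary Double Quantum Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topological excitons can carry energy along an edge without backscattering. The existing scheme for ordinary quantum wells relies on spin. Its gap cannot exceed the Zeeman splitting, and is about $1\,\mu$eV for indirect excitons. We show that spin is unnecessary. If the electron well carries a triangular lattice with $1/n$ flux quanta per cell, the electron moves as if there were no magnetic field, and the neutral pair acquires Landau levels from the hole. Starting from the two-body Coulomb Hamiltonian, with all Landau levels retained, we prove that at large field or large well separation the lowest exciton band has Chern number $-n$ and a global gap. In either limit the band becomes flat and its quantum geometry becomes ideal. The gap is set by the Coulomb attraction. For GaAs with a miniband mass of five electron band masses its strong-field limit exceeds $1$~meV. At $10$~T we estimate a gap of $0.2$~meV.
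\end{abstract}

\maketitle

A band with nonzero Chern number forces one-way modes onto the boundary of a sample~\cite{Hasan}. The argument does not involve charge, so it applies to photons, excitons and polaritons~\cite{Karzig}. Bardyn, Karzig, Refael and Liew showed that such bands arise in common zinc-blende wells from a lattice potential, a Zeeman field and the native spin-orbit coupling~\cite{Bardyn}; see also Ref.~\cite{Nalitov}. They singled out indirect excitons for their long lifetime, and found gaps of up to $1.3\,\mu$eV at $2$~T. The polariton version was later observed, with a gap near $0.1$~meV~\cite{Klembt}.

Larger gaps have since been sought in other materials. Monolayer semiconductors in photonic crystals promise several meV or more~\cite{He,XieSunDeng}, and about $4$~meV has been reported for Fermi-polaron polaritons~\cite{XiePolaron}. Exciton Chern bands have been predicted in moir\'e stacks~\cite{Wu,XieHafezi} and from designed interactions~\cite{Hwang}. At tuned twist angles, numerical work on effective models finds them to be narrow and nearly ideal~\cite{XieHafezi,Perea}. Exact exciton Landau levels are known when the electron and hole occupy bands of opposite Chern number, as in a valley-polarized anomalous Hall insulator~\cite{Kwan}. An undoped GaAs double well offers none of these ingredients.

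In this Letter we obtain exciton Landau levels in such a double well from the orbital effect of the field alone. The lattice is the one used in Ref.~\cite{Bardyn}, but it acts on the electron only and its period is matched to the magnetic length. The resulting Chern band is the lowest exciton band. Its Chern number can have any magnitude, it can be made arbitrarily flat and ideal, and its gap survives when the $g$-factors vanish. These properties are proved for the microscopic electron-hole Hamiltonian.

It is useful to see first why a new mechanism is needed. The Hamiltonians of Ref.~\cite{Bardyn} consist of a part that is even under time reversal and a Zeeman term of norm $\Delta_Z$. Suppose a gap is wider than $2\Delta_Z$. Its midpoint then stays outside the spectrum while the Zeeman term is scaled to zero, so the bands below it have zero total Chern number. Every Chern gap therefore obeys
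\begin{equation}
\Delta\le 2\Delta_Z ,
\label{cap}
\end{equation}
whatever the lattice or the spin-orbit coupling. For the exciton $g$-factors of Ref.~\cite{Bardyn} this ceiling is $1.07\,\mu$eV per tesla. (It also rules out the $0.7$~meV polariton gap quoted in the preprint of that work for a splitting of $0.1$~meV.)

The orbital coupling is not subject to Eq.~\eqref{cap}. In a uniform well, however, the Lorentz forces on the electron and the hole cancel, and the exciton has an ordinary dispersion~\cite{Gorkov,Lerner}. A commensurate lattice removes this cancellation. Near the bottom of a magnetic Bloch band the electron behaves as a particle in zero field~\cite{BrownZak}, while the hole still feels the whole field. A pair that extends over many cells should then move like a charged particle.

To make this precise, consider two planar wells a distance $d>0$ apart in a perpendicular field $B$:
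\begin{align}
H&=\frac{\bm\pi_e^2}{2m_e}+\frac{\bm\pi_h^2}{2m_h}+V(\mathbf r_e)-w(\mathbf r_e-\mathbf r_h),\label{H}\\
V(\mathbf r)&=\frac{V_0}{2}\sum_{\mathbf g}e^{i\mathbf g\cdot\mathbf r},\qquad
w(\mathbf r)=\frac{e^2}{\kappa\sqrt{r^2+d^2}} .\notag
\end{align}
Here $\bm\pi_{e,h}$ are the kinetic momenta and $\kappa$ is the dielectric constant. The sum runs over the six shortest reciprocal vectors of a triangular lattice of period $a$. We write $l$ for the magnetic length and $\omega_{e,h}$ for the cyclotron frequencies, and choose
\begin{equation}
\tfrac{\sqrt3}{2}a^2=2\pi l^2/n,\qquad (-1)^nV_0<0,
\label{flux}
\end{equation}
with $n$ a positive integer. Each cell then holds $1/n$ flux quanta. The Brillouin zone has area $2\pi n/l^2$, and $g^2l^2=4\pi n/\sqrt3$.

The problem can be reduced exactly to one particle on a lattice. Split each position into guiding-center and cyclotron parts, $\mathbf r_{e,h}=\mathbf R_{e,h}+\bm\eta_{e,h}$, with
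\begin{equation*}
[R_e^x,R_e^y]=[\eta_h^x,\eta_h^y]=-[R_h^x,R_h^y]=-[\eta_e^x,\eta_e^y]=il^2 .
\end{equation*}
Dropping zero-point terms, the kinetic energies are $\hbar\omega_{e,h}N_{e,h}$, where $\bm\eta_{e,h}^2=l^2(2N_{e,h}+1)$. The components of $\mathbf x=\mathbf R_e-\mathbf R_h$ and $\bm\eta=\bm\eta_e-\bm\eta_h$ all commute. Each value of $\mathbf x$ labels one guiding-center state, and $\mathbf x\times\hat{\mathbf z}/l^2$ generates translations of the pair. The lattice-periodic states are thus those with $\mathbf x$ in the triangular lattice $\Lambda=\{l^2\hat{\mathbf z}\times\mathbf G\}$, where $\mathbf G$ runs over the reciprocal lattice. The spacing of $\Lambda$ is $\lambda=l^2g$.

Write $\mathbf G=m_1\mathbf b_1+m_2\mathbf b_2$, with the basis vectors at $60^\circ$, and define
\begin{equation}
T_{\mathbf G}=(-1)^{n(m_1+m_2+m_1m_2)}e^{i\mathbf G\cdot\mathbf R_e}.
\label{T}
\end{equation}
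By Eq.~\eqref{flux}, the product $e^{i\mathbf G\cdot\mathbf R_e}e^{i\mathbf G'\cdot\mathbf R_e}$ equals $e^{i(\mathbf G+\mathbf G')\cdot\mathbf R_e}$ times $(-1)^{n(m_1m_2'-m_2m_1')}$. The prefactor in Eq.~\eqref{T} cancels this sign, so $T_{\mathbf G}T_{\mathbf G'}=T_{\mathbf G+\mathbf G'}$. In the basis $T_{\mathbf G}|\mathbf x=0\rangle$ these operators are plain shifts on $\Lambda$, with no magnetic phases.

We measure the exciton's position by that of the hole, so the Bloch Hamiltonian at momentum $\mathbf Q$ is $e^{-i\mathbf Q\cdot\mathbf r_h}He^{i\mathbf Q\cdot\mathbf r_h}$. Conjugation by the guiding-center factor only replaces $\mathbf x$ by $\mathbf x+l^2\hat{\mathbf z}\times\mathbf Q$. The Bloch Hamiltonian therefore equals $e^{-i\mathbf Q\cdot\bm\eta_h}h(\mathbf Q)e^{i\mathbf Q\cdot\bm\eta_h}$, with
\begin{align}
h(\mathbf Q)&=h_e+\hbar\omega_hN_h-w(\mathbf x+\bm\eta),\label{h}\\
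h_e&=\hbar\omega_eN_e-\frac{|V_0|}{2}\sum_{\mathbf g}e^{i\mathbf g\cdot\bm\eta_e}T_{\mathbf g},\notag
\end{align}
where $\mathbf x$ now runs over $\Lambda+l^2\hat{\mathbf z}\times\mathbf Q$. No approximation has been made.

A normalized, nondegenerate eigenvector $\Phi$ of $h(\mathbf Q)$ gives the periodic Bloch function $e^{-i\mathbf Q\cdot\bm\eta_h}\Phi$. Its quantum geometric tensor is
\begin{equation}
\mathcal Q_{ab}=\langle\xi_a|\xi_b\rangle,\quad
\xi_a=(1-|\Phi\rangle\langle\Phi|)(\partial_{Q_a}-i\eta_h^a)\Phi .
\label{Q}
\end{equation}
The real part is the quantum metric. The Berry curvature is $\mathcal F=-2\,\mathrm{Im}\,\mathcal Q_{xy}$, and the Chern number is $\mathcal C=\int\mathcal F\,d^2Q/2\pi$. In the hole's lowest Landau level,
\begin{equation}
\langle\eta_h^a\eta_h^b\rangle=\tfrac{l^2}{2}(\delta_{ab}+i\epsilon_{ab})\equiv\mathcal Q^{0}_{ab}.
\label{Q0}
\end{equation}
A band with $\mathcal Q=\mathcal Q^0$ has uniform curvature $-l^2$ and $\mathcal C=-n$. It is ideal, in the sense that the trace of its metric equals $|\mathcal F|$.

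The topology is easiest to see if both carriers are projected onto their lowest Landau levels. Equation~\eqref{h} becomes
\begin{equation}
\bar h=-t\sum_{\mathbf g}T_{\mathbf g}-\bar w(\mathbf x),\qquad t=\tfrac12|V_0|e^{-\pi n/\sqrt3},
\label{LLL}
\end{equation}
with $\bar w(r)=(e^2/\kappa)\int_0^\infty dq\,J_0(qr)e^{-qd-q^2l^2/2}$. This is nearest-neighbor hopping in an attractive well. The continuum starts at $-6t$, and the $1/r$ tail of the well binds a state below it. All hopping amplitudes are negative, so by the Perron--Frobenius argument the ground state is positive and nondegenerate at every $\mathbf Q$.

Since $\Phi$ is real and has $N_h=0$, Eq.~\eqref{Q} gives $\mathcal Q^0_{ab}$ plus the real matrix $\langle\partial_{Q_a}\Phi|\partial_{Q_b}\Phi\rangle$. In the projected model, for any $t>0$ and any Coulomb strength, the lowest band thus never touches another band. It has exactly uniform curvature $\mathcal F=-l^2$ and Chern number $-n$.

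Edge transport needs a gap common to all momenta, and real wells mix Landau levels. We therefore return to Eq.~\eqref{h}. A Fourier transform in $\mathbf x$ replaces $T_{\mathbf g}$ by $e^{-il^2\mathbf k\cdot(\hat{\mathbf z}\times\mathbf g)}$, with $\mathbf k$ on a torus. The lowest eigenvalue $\varepsilon(\mathbf k)$ of $h_e(\mathbf k)$ is the electron's lowest magnetic miniband. We require that it attain its minimum only at $\mathbf k=0$, that it be nondegenerate there, and that
\begin{equation}
\varepsilon(\mathbf k)=\varepsilon(0)+Dk^2+O(k^4),\quad D=\frac{\hbar^2}{2m^*}>0 .
\label{band}
\end{equation}
This single-particle condition, and the ratio $m^*/m_e$, depend only on $n$ and $v=|V_0|/\hbar\omega_e$.

The condition holds for all sufficiently small $v>0$. Perturbation theory gives $\varepsilon=-t\sum_{\mathbf g}\cos[l^2\mathbf k\cdot(\hat{\mathbf z}\times\mathbf g)]+O(v^2)$, uniformly together with two derivatives. The leading term has a single nondegenerate minimum. Sixfold symmetry keeps the minimum at $\mathbf k=0$ and forces the form~\eqref{band}, with
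\begin{equation}
m_e/m^*=2\sqrt3\,\pi n\,e^{-\pi n/\sqrt3}\,v+O(v^2).
\label{mass}
\end{equation}
What follows uses only the condition, and not the smallness of $v$.

We compare the exciton with a particle of mass $m^*$ bound to a fixed charge in zero field,
\begin{equation}
H_*=-D\nabla^2-w(\mathbf r).
\end{equation}
Let $e_1<e_2\le\dots<0$ be its levels. Set $\Delta_*=e_2-e_1$, $w_0=e^2/\kappa d$, and
\begin{equation}
\vartheta=\frac ld+\frac{w_0}{\hbar\omega_e},\qquad \zeta=\frac{w_0}{\Delta_*}\,\vartheta .
\end{equation}
Note that $\vartheta\le\zeta$, since $\Delta_*\le w_0$. Let $E_j(\mathbf Q)$ be the min-max levels of $h(\mathbf Q)$, measured from $\varepsilon(0)$, and let $\Delta=\min E_2-\max E_1$ be the global gap. Our main result is the following.

\emph{Under the band condition above, there are positive constants $\zeta_0$ and $C$, depending only on $n$, $v$ and $m_e/m_h$, such that for $\zeta<\zeta_0$ and all $\mathbf Q$,}
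\begin{equation}
|E_j(\mathbf Q)-e_j|\le Cw_0\vartheta=C\zeta\Delta_* .
\label{main}
\end{equation}
\emph{The lowest band has width $O(\zeta\Delta_*)$, and}
\begin{equation}
\Delta=\Delta_*[1+O(\zeta)],\quad
\mathcal Q=\mathcal Q^0+O(l^2\sqrt\zeta),\quad \mathcal C=-n .
\label{main2}
\end{equation}

For the proof we use units $l=\hbar\omega_e=1$, so that $1/d\le\vartheta$ and $w_0\le\vartheta$. The letters $c$ and $C$ denote positive constants of the kind just described, which may change from line to line. Let $h_0=h_e-\varepsilon(0)+\hbar\omega_hN_h\ge0$, and measure $\varepsilon$ from its minimum. Compactness of the torus gives $\varepsilon(\mathbf k)\ge ck^2$, where $k$ is the distance to the origin. Near $\mathbf k=0$, the operator $h_0(\mathbf k)$ has a smooth normalized ground state $\chi_{\mathbf k}$, with projector $P_{\mathbf k}$. It is separated from the other levels by at least $c$.

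We first remove the cyclotron motion from the interaction. Since $|\nabla w|\le w_0/d$, we have $|w(\mathbf x+\bm\eta)-w(\mathbf x)|\le w_0\vartheta|\bm\eta|$. Also $\bm\eta^2\le4(N_e+N_h+1)\le C(1+h_0)$, because $V$ is bounded. Hence, as operators,
\begin{equation}
\pm[w(\mathbf x+\bm\eta)-w(\mathbf x)]\le Cw_0\vartheta\,(1+h_0).
\label{eta}
\end{equation}
The remaining interaction has the representation
\begin{equation}
w(\mathbf x)=\int d\mu(\mathbf q)\,e^{i\mathbf q\cdot\mathbf x},\qquad
d\mu=w_0d\,\frac{e^{-qd}}{2\pi q}\,d^2q .
\label{mu}
\end{equation}
The measure $\mu$ has total mass $w_0$, with $\int q\,d\mu=w_0/d$ and $\int q^2d\mu=2w_0/d^2$. Its mass beyond a radius $q_0$ is $w_0e^{-q_0d}$.

The operator $e^{i\mathbf q\cdot\mathbf x}$ translates $\mathbf k$ by $\mathbf q$, and $\mathbf Q$ enters only through the phases acquired on winding around the torus. Consider a state supported in a small disk around $\mathbf k=0$. Only transfers larger than a fixed $q_0$ can distinguish the torus from the plane. For such a state we may therefore evaluate $\langle w\rangle$ on the plane, with an error of at most $2w_0e^{-q_0d}\le Cw_0\vartheta$.

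For the lower bound in Eq.~\eqref{main}, set $k_1^2=A\vartheta$. We fix the constant $A$ large enough that $\varepsilon(\mathbf k)\ge2w_0$ for $k\ge k_1$. Choose real functions on the torus with $J_1^2+J_2^2=1$ and $|\nabla J_i|\le C/k_1$, such that $J_1=0$ for $k\ge2k_1$ and $J_2=0$ for $k\le k_1$. The usual localization identity~\cite{Cycon} reads
\begin{equation*}
e^{i\mathbf q\cdot\mathbf x}-\sum_iJ_ie^{i\mathbf q\cdot\mathbf x}J_i
=\tfrac12\sum_i[J_i(\mathbf k)-J_i(\mathbf k-\mathbf q)]^2e^{i\mathbf q\cdot\mathbf x}.
\end{equation*}
Integrating over $\mu$, we find
\begin{equation}
\Big\|w-\sum_iJ_iwJ_i\Big\|\le\frac{Cw_0}{d^2k_1^2}\le Cw_0\vartheta .
\label{IMS}
\end{equation}
The $J_i$ commute with $h_0$. By Eqs.~\eqref{eta} and~\eqref{IMS}, the energy of a normalized state $\Phi$ is at least $-Cw_0\vartheta$ plus the expectations of $(1-Cw_0\vartheta)h_0-w(\mathbf x)$ in $J_1\Phi$ and in $J_2\Phi$. The second expectation is nonnegative, by the choice of $k_1$.

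On the support of $J_1$ we have $h_0\ge\varepsilon+4w_0(1-P_{\mathbf k})$, because $4w_0$ is smaller than the level spacing. Moreover $\|P_{\mathbf k}-P_0\|\le Ck$ implies $1-P_0\le2(1-P_{\mathbf k})+Ck^2$. Together with Eq.~\eqref{band}, this gives
\begin{equation}
(1-Cw_0\vartheta)h_0\ge(1-C\vartheta)Dk^2+w_0(1-P_0).
\end{equation}
The projector $P_0$ commutes with $w(\mathbf x)$, and $w\le w_0$. The component $(1-P_0)J_1\Phi$ thus also contributes a nonnegative amount.

What is left is the scalar function $f=\langle\chi_0|J_1\Phi\rangle$, with $\|f\|\le1$. Moving it to the plane, we obtain
\begin{equation}
\langle\Phi|h-\varepsilon(0)|\Phi\rangle\ge(1-C\vartheta)\langle f|H_*|f\rangle-Cw_0\vartheta .
\end{equation}
Require $f$ to be orthogonal to the first $j-1$ eigenfunctions of $H_*$. This imposes $j-1$ linear conditions on $\Phi$, and gives $\langle f|H_*|f\rangle\ge e_j\|f\|^2\ge e_j$. The min-max principle yields $E_j\ge e_j-Cw_0\vartheta$.

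For the upper bound, take any normalized $f$ in the span of the first $j$ eigenfunctions of $H_*$. Then $\|Dk^2f\|\le\|H_*f\|+\|wf\|\le2w_0$. Restricting $f(\mathbf k)$ to a fixed small disk therefore removes a piece of norm at most $Cw_0$. On that disk we use the trial state $\Phi(\mathbf k)=f(\mathbf k)\chi_{\mathbf k}$, whose squared norm is $1-O(w_0^2)$. By Eq.~\eqref{band},
\begin{equation*}
\langle\Phi|h_0|\Phi\rangle\le\langle f|Dk^2|f\rangle+Cw_0^2 .
\end{equation*}
In the interaction~\eqref{mu}, the internal states add a factor $\langle\chi_{\mathbf k}|\chi_{\mathbf k-\mathbf q}\rangle=1+O(q)$, which changes the result by at most $Cw_0/d$. The restriction to the disk, the passage to the plane and Eq.~\eqref{eta} each cost at most $Cw_0\vartheta$. The Rayleigh quotient on this $j$-dimensional space is thus at most $e_j+Cw_0\vartheta$. This proves Eq.~\eqref{main}, and with it the statements on the width and the gap.

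It remains to evaluate Eq.~\eqref{Q} for the lowest band, which is now nondegenerate. Since $\|\partial_{Q_a}h\|\le w_0/d$, first-order perturbation theory gives
\begin{equation*}
\|(1-|\Phi\rangle\langle\Phi|)\partial_{Q_a}\Phi\|\le\frac{w_0}{d\,\Delta}\le C\zeta .
\end{equation*}
Next, $\hbar\omega_h\langle N_h\rangle\le\langle h_0\rangle\le E_1+w_0$, so $\langle N_h\rangle\le C\vartheta$. Writing $\bm\eta_h$ in ladder operators and using the Cauchy--Schwarz inequality, we get $\langle\eta_h^a\rangle=O(\sqrt\vartheta)$ and $\langle\eta_h^a\eta_h^b\rangle=\mathcal Q^0_{ab}+O(\sqrt\vartheta)$. Hence $\mathcal Q=\mathcal Q^0+O(\sqrt\zeta)$. The integer $\mathcal C$ equals $-n+O(\sqrt\zeta)$, and so equals $-n$ once $\zeta$ is small. This completes the proof.

The gap $\Delta_*$ can be bounded explicitly by the envelope method~\cite{Hall}. Define
\begin{equation}
F(\nu)=\min_{r>0}\left[\frac{\nu D}{r^2}-w(r)\right].
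\end{equation}
A Gaussian with $\langle r^2\rangle=s$ has kinetic energy $D/s$. Since $w$ is convex in $r^2$, Jensen's inequality gives $e_1\le F(1)$. On the other hand $w$ is concave in $1/r$, so it lies below its tangent $\alpha+\beta/r$ at any radius. The second level of two-dimensional hydrogen is $-\beta^2/9D$~\cite{Yang}, so
\begin{equation*}
e_2\ge-\alpha-\frac{\beta^2}{9D}=\min_r\left[\frac{9D}{4r^2}-\frac\beta r-\alpha\right].
\end{equation*}
Take the tangent at the radius that minimizes the expression defining $F(9/4)$. The last bracket is stationary there, and its minimum is $F(9/4)$. Therefore
\begin{equation}
\Delta_*\ge F(9/4)-F(1)>0 .
\label{env}
\end{equation}

There are two ways to make $\zeta$ small. The first is to raise $B$ at fixed $d$ and $v$, adjusting $a$ through Eq.~\eqref{flux}. Then $m^*$ and $\Delta_*$ stay constant and $\zeta=O(B^{-1/2})$, so the gap tends to the finite value $\Delta_*$. The second is to raise $d$ at any fixed field. Expanding $w$ about the origin turns Eq.~\eqref{env} into $\Delta_*\ge[\frac12-o(1)]\hbar\sqrt{e^2/\kappa m^*d^3}$, so $\zeta=O(d^{-1/2})$. The topological band thus exists in the full model at every nonzero field, for every $n$ and every mass ratio. Its gap is positive even when the ceiling~\eqref{cap} is zero.

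How large is the gap in GaAs? We take $m_e=0.07m_0$ as in Ref.~\cite{Bardyn}, $\kappa=12.5$ and $n=1$. Equation~\eqref{mass} becomes $m_e/m^*\simeq1.77v$, so $m^*=5m_e$ corresponds at this order to $v\simeq0.11$. For that mass and $d=12$~nm, we have $D=109$~meV\,nm$^2$ and $e^2/\kappa=115.2$~meV\,nm. Then $F(1)=-6.34$~meV and $F(9/4)=-5.09$~meV, attained near $r=9$~nm and $r=12$~nm. The strong-field limit of the gap exceeds $1.2$~meV, about a thousand times the exciton gap of Ref.~\cite{Bardyn}.

We have not evaluated $\zeta_0$ or $C$, and this limit is not reached at $10$~T. For such fields we give an estimate, not a bound, based on Eq.~\eqref{LLL}. At $t=0$ the lowest level is twofold degenerate at the midpoints of the zone edges and threefold degenerate at the corners. To first order in $t$, these levels shift by $(-t,t)$ and $(-2t,t,t)$. Taking them as the band edges gives
\begin{equation}
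\Delta\approx\min\{2t,\;3t-\bar w(\lambda/2)+\bar w(\lambda/\sqrt3)\}.
\end{equation}
At $B=10$~T one has $l=8.1$~nm and $a=22$~nm. For $d=3l$ and $V_0=1.2$~meV ($v=0.07$), we find $t=0.098$~meV and $\bar w(\lambda/2)-\bar w(\lambda/\sqrt3)=0.082$~meV. Thus $\Delta\approx0.2$~meV, against a ceiling of $11\,\mu$eV for the spin-based scheme at the same field. The estimate omits higher orders in $t$ and Landau-level mixing.

The price of the larger gap is a much finer lattice. A period of $22$~nm calls for patterning the electron well, rather than for surface acoustic waves. The hole well need not be perfectly flat, since a periodic perturbation of norm below $\Delta/2$ neither closes the gap nor changes $\mathcal C$. An electrostatic pattern on the electron side reaches the hole reduced by $e^{-gd}$, which is negligible in both limits. A Zeeman term commutes with $H$ and only displaces the four spin copies of the band, which all have the same Chern number. By bulk-edge correspondence~\cite{Hasan}, each copy supplies $n$ edge modes, all running in the same direction.

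To summarize, one commensurate lattice and a uniform field turn the lowest band of an ordinary indirect exciton into a Landau level. The gap is an internal excitation energy of the exciton, so the Zeeman splitting no longer limits it. The band becomes flat and ideal without tuning to a magic parameter value. These results concern a single exciton in the effective-mass model. They do not improve on the largest polariton gaps~\cite{XieSunDeng,XiePolaron}, and we make no claim about finite exciton densities.

The closest earlier construction is that of Tan and Devakul~\cite{Tan}, who studied electrons in a model band of uniform Berry curvature. If $\mathbf x$ is read as a momentum, Eq.~\eqref{LLL} is their problem with dispersion $-\bar w$. They found a sign transformation equivalent to Eq.~\eqref{T}, and showed that any isolated miniband then has Chern number $-n$. That excitons can inherit topology from their constituent bands is also known~\cite{Kwan,XieUchoa}. The present work adds the realization by an exciton in ordinary wells, the isolation and uniform curvature of the projected band, and Eqs.~\eqref{main} and~\eqref{main2} for the unprojected Coulomb problem.

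\end{document}
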